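\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{A short construction of the one-dimensional\\ Edwards measure in infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Najnudel proved that the one-dimensional Edwards measures on $[0,T]$
converge as $T\to\infty$, and computed the density martingale of the
limit. We give a short proof of both results. Since the partition function
decreases with $T$, it is enough to find its normalized asymptotics up to an
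integrable error. The two ends of the polymer then need only be controlled
through their total weight, which we bound with an elementary supersolution.
No special function or explicit law of a Bessel functional is used.
\end{abstract}

\section{Introduction and statement of the main theorems}

In the model of Edwards \cite{Ed}, a polymer is a Brownian path which pays
an exponential price for its self-intersections. In dimension one, this
price is expressed with local times. Let $\PP$ be Wiener measure on
$\mathcal C(\R_+,\R)$, let $X$ be the coordinate process, with natural
filtration $(\F_s)_{s\ge0}$, and let $(L_t^y)$ be its jointly continuous
local times. We write $\PP[\,\cdot\,]$ for expectations under $\PP$, and $\E$
for those of auxiliary processes. The Edwards measure of length $T$ and
strength $\beta>0$ is
\[
\Q_T^\beta=\frac{\exp\bigl(-\beta\int_\R (L_T^y)^2\,dy\bigr)}
{\PP\bigl[\exp\bigl(-\beta\int_\R (L_T^y)^2\,dy\bigr)\bigr]}\cdot\PP .
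\]

Westwater \cite{We} obtained a law of large numbers for $|X_T|$ under
$\Q_T^\beta$. Van der Hofstad, den Hollander and K\"onig proved a central
limit theorem \cite{HHK97} and a large deviation principle \cite{HHK03}.
The polymer of infinite length was constructed by Najnudel \cite{Na}, as a
penalisation in the sense of Roynette, Vallois and Yor \cite{RVY}. The aim of
this article is to give a simpler proof of his result, which reads as follows.

\begin{theorem}\label{main}
Let $\beta>0$. There is exactly one probability measure $\Q^\beta$ on
$\mathcal C(\R_+,\R)$ such that
\[
\lim_{T\to\infty}\Q_T^\beta(\Lambda_s)=\Q^\beta(\Lambda_s)
\qquad\text{for all } s\ge0 \text{ and } \Lambda_s\in\F_s .
\]
\end{theorem}

We also recover his formula for the limit, which requires some notation.
Let $\nu(dx)=x\,dx$ on $(0,\infty)$, and let $\langle\cdot|\cdot\rangle$ be
the scalar product of $L^2(\nu)$. The Schr\"odinger operator
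$2\Delta-|\zeta|$ on $L^2(\R^2,d\zeta)$, restricted to radial functions,
gives the self-adjoint operator
\[
\mathcal Kg(x)=2g''(x)+\frac{2g'(x)}{x}-xg(x)
\]
on $L^2(\nu)$. A Schr\"odinger operator whose potential is continuous,
nonnegative and tends to infinity has a simple, strictly positive ground
state \cite[Theorem XIII.47]{RS}. Here the ground state is radial, by
uniqueness. Thus the top $-\rho<0$ of the spectrum of $\mathcal K$ is a
simple eigenvalue. We denote by $e_0$ the corresponding continuous,
strictly positive eigenfunction of norm one.

For $l\ge0$, let $(Y_l^y)_{y\ge0}$ and $(Y_l^{-y})_{y\ge0}$ be independent
squared Bessel processes started at $l$, of dimensions two and zero
respectively. For $M>0$, let $\mathcal C_M$ be the set of continuous
functions $f:\R\to\R_+$ which vanish outside $[-M,M]$. For
$f\in\mathcal C_M$, put $\widetilde f(y)=f(-y)$ and
\begin{align*}
A_+^{\beta,M}(f)&=\int_0^\infty dl\;\E\Bigl[
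e^{\int_{-\infty}^M[\rho\beta^{2/3}Y_l^y-\beta(Y_l^y+f(y))^2]\,dy}\,
e_0(\beta^{1/3}Y_l^M)\Bigr],\\
A^{\beta,M}(f)&=A_+^{\beta,M}(f)+A_+^{\beta,M}(\widetilde f).
\end{align*}

\begin{theorem}\label{mart}
For $\beta>0$ and $f\in\mathcal C_M$, the number $A^{\beta,M}(f)$ belongs
to $(0,\infty)$, and it takes the same value $A^\beta(f)$ for all $M$ such
that $f\in\mathcal C_M$. On $\F_s$, the measure $\Q^\beta$ has the density
\begin{equation}\label{density}
D_s^\beta=e^{\rho\beta^{2/3}s}\,\frac{A^\beta(L_s^{\bullet+X_s})}{A^\beta(0)}
\end{equation}
with respect to $\PP$, where $L_s^{\bullet+X_s}$ is the function
$y\mapsto L_s^{y+X_s}$. In particular, $D^\beta$ is a $\PP$-martingale.
\end{theorem}

As in \cite{Na}, both theorems follow from the asymptotics of the partition
function
\[
Z_T^\beta(f)=\PP\bigl[e^{-\beta\int_\R(L_T^y+f(y))^2\,dy}\bigr],
\qquad Z_T(f)=Z_T^1(f).
\]

\begin{proposition}\label{asym}
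There is a constant $K\in(0,\infty)$ such that, for all $M>0$ and
$f\in\mathcal C_M$,
\[
\lim_{T\to\infty}e^{\rho T}Z_T(f)=K A^{1,M}(f)\in(0,\infty).
\]
\end{proposition}

The case $f=0$ goes back to \cite{HHK97}. From \cite{HHK97,Na} we keep the
description of the local times by squared Bessel processes, and the time
change which leads to $\mathcal K$. This description is simple only after
integration in $T$, and most of the work in \cite{Na} goes into returning to
a fixed $T$. For this purpose, the weighted laws of the times spent in the
different regions of space are given densities, and these densities and
their convolutions are bounded pointwise. The bounds use Bessel bridges,
the Airy series for the Laplace transform of the Brownian excursion area,
the theta series for the density of $\int_0^1Y_0^y\,dy$ with its functional
equation, and numerical values of $\rho$ and of the first Airy zero.

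We avoid this analysis by observing that \emph{$Z_T(f)$ is nonincreasing in
$T$}. It is therefore enough to show that the measure $e^{\rho t}Z_t(f)\,dt$
is the sum of a finite measure and of a measure whose density converges.
For such a statement the regularity of the above laws plays no role. All we
need is that the two ends of the polymer have finite total weight
(Lemma~\ref{ends}), and that the kernel of the middle part is dominated by
the planar heat kernel and converges (Lemma~\ref{bulk}).

A monotonicity argument already appears in \cite[Section 3]{Na}, where it
disposes of the paths with $X_T\in[0,M]$. It is not applied there to the
main term, which carries the constraint $X_T\ge M$. Here we add up all the
terms first and use monotonicity last, as in the classical monotone density
theorem. A different, complex Tauberian argument is used by Liu \cite{Liu}
for the speed of a lattice version of the model. No result of
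\cite{HHK97,HHK03,Liu,Na} is used in our proofs.

Section~\ref{sec2} derives the theorems from Proposition~\ref{asym}.
Section~\ref{sec3} decomposes the partition function, Section~\ref{sec4}
contains the two estimates, and Section~\ref{sec5} concludes.

\section{Proof of Theorems \ref{main} and \ref{mart} from
Proposition \ref{asym}}\label{sec2}

This reduction is the usual one for penalisations, and we follow
\cite[Section 2]{Na}. Let $\alpha=\beta^{1/3}$ and
$f_\alpha(y)=\alpha f(y/\alpha)$. As processes in $y$,
$L_{\alpha^2T}^{\alpha y}$ has the law of $\alpha L_T^y$, and
$Y_{\alpha l}^{\alpha y}$ has the law of $\alpha Y_l^y$. Hence
$Z_T^\beta(f)=Z_{\alpha^2T}(f_\alpha)$ and
$A^{1,\alpha M}(f_\alpha)=\alpha A^{\beta,M}(f)$, so that
Proposition~\ref{asym} gives
\begin{equation}\label{scaled}
\lim_{T\to\infty}e^{\rho\alpha^2T}Z_T^\beta(f)
=K\alpha A^{\beta,M}(f)\in(0,\infty).
\end{equation}
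The left-hand side does not involve $M$. This proves the first assertion
of Theorem~\ref{mart}.

By the Markov property, for $T>s$ the density of $\Q_T^\beta$ on $\F_s$ is
\[
\frac{Z_{T-s}^\beta(L_s^{\bullet+X_s})}{Z_T^\beta(0)}
\le \frac{Z_{T-s}^\beta(0)}{Z_T^\beta(0)}.
\]
By \eqref{scaled}, the left-hand side tends almost surely to $D_s^\beta$,
and the deterministic right-hand side has a finite limit. The convergence
therefore holds in $L^1(\PP)$, and
$\Q_T^\beta(\Lambda_s)\to\PP[\one_{\Lambda_s}D_s^\beta]$ for
$\Lambda_s\in\F_s$. In particular, the measures $D_s^\beta\cdot\PP$ on
$\F_s$, $s\geq 0$, form a consistent family of probability measures. On
$\mathcal C(\R_+,\R)$ with its natural filtration, every such family has a
unique extension to a probability measure \cite[Theorem 1.3.5]{SV}. This
extension is $\Q^\beta$. \qed

\section{Proof of Proposition \ref{asym} (first part)}\label{sec3}

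Fix $M>0$ and $f\in\mathcal C_M$. In this section we decompose
\[
Z_t^+(f)=\PP\bigl[e^{-\int_\R(L_t^y+f(y))^2\,dy}\,\one_{X_t>0}\bigr]
\]
by cutting the family of local times at the levels $M$ and $X_t$.

For an interval $J$ and a continuous function $\ell\ge0$ which is integrable
on $J$, we use the weights
\[
W_J^f(\ell)=\exp\int_J\bigl[\rho\,\ell(y)-(\ell(y)+f(y))^2\bigr]dy,
\qquad W_J=W_J^0 .
\]
Since $f\ge0$ and $\rho x-x^2\le\rho^2/4$, they satisfy
\begin{equation}\label{trivial}
W_J^f\le W_J\le e^{\rho^2|J|/4}.
\end{equation}
For $a\ge0$, let $Y_{l,a}$ be the process which equals $Y_l$ on
$(-\infty,a]$ and continues after $a$ as a squared Bessel process of
dimension zero. In dimension zero the process is absorbed at $0$ in finite
time, so $Y_{l,a}$ has compact support.

The two ends of the polymer are described by the measures $\lambda$ and
$\sigma$ on $(0,\infty)\times\R_+$ given by
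\begin{align*}
\int g\,d\lambda&=\int_0^\infty dl\;\E\Bigl[W^f_{(-\infty,M]}(Y_l)\,
g\Bigl(Y_l^M,\int_{-\infty}^MY_l^y\,dy\Bigr)\Bigr],\\
\int g\,d\sigma&=\int_0^\infty dz\;\E\Bigl[W_{\R_+}(Y_{z,0})\,
g\Bigl(z,\int_0^\infty Y_{z,0}^y\,dy\Bigr)\Bigr].
\end{align*}
Put
\[
k(z)=\E\bigl[W_{\R_+}(Y_{z,0})\bigr]>0 .
\]
The first marginal of $\sigma$ is $k(z)\,dz$, and by \eqref{trivial} the
mass of $\lambda$ is at most $e^{\rho^2M/4}\|k\|_1$, where
$\|k\|_1=\int_0^\infty k(z)\,dz$. Lemma~\ref{ends} will show that $\|k\|_1$
and $\|k\|_\infty$ are finite.

The middle part is described by the semigroup $S_u=e^{u(\mathcal K+\rho)}$.
Let $\xi$ be a Brownian motion in $\R^2=\mathbb C$ with generator $2\Delta$,
started at $x>0$. By the Feynman--Kac formula (see \cite{Si}), for $u>0$ and
$\varphi\in L^2(\nu)$, the function $S_u\varphi$ has the continuous version
\begin{equation}\label{FK}
S_u\varphi(x)=\E\bigl[e^{\int_0^u(\rho-|\xi_s|)\,ds}\varphi(|\xi_u|)\bigr]
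=\int_0^\infty q_u(x,z)\,\varphi(z)\,\nu(dz).
\end{equation}
Here, in polar coordinates and with Brownian bridges,
\begin{equation}\label{kernel}
q_u(x,z)=\int_0^{2\pi}\frac{e^{-|x-ze^{i\theta}|^2/(8u)}}{8\pi u}\,
\E\bigl[e^{\int_0^u(\rho-|\xi_s|)\,ds}\bigm|\xi_u=ze^{i\theta}\bigr]\,d\theta .
\end{equation}
The kernel $q_u$ is symmetric, by time reversal and rotation invariance. By
the Markov property, it satisfies the Chapman--Kolmogorov equation with
respect to $\nu$.

\begin{proposition}\label{decomp}
There is a positive measure $\mu_0$ on $\R_+$, of mass at most
$Me^{\rho^2M/4}\|k\|_1\|k\|_\infty$, such that for every Borel set
$I\subset\R_+$,
\begin{equation}\label{formula}
\int_I e^{\rho t}Z_t^+(f)\,dt=\mu_0(I)+\iint\lambda(dx,dr)\,\sigma(dz,dv)
\int_0^\infty q_u(x,z)\,\one_I(r+u+v)\,du .
\end{equation}
\end{proposition}

The proof relies on a form of Ray's theorem \cite{Ra}; see also
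\cite{BY,Le} and \cite[Lemma 3.1]{Na}. We check it directly, by the
classical computation of Laplace functionals of squared Bessel processes
\cite{PY}, \cite[Section XI.1]{RY}.

\begin{lemma}\label{ray}
For every measurable $G:\mathcal C(\R,\R_+)\to\R_+$,
\begin{equation}\label{rayformula}
\int_0^\infty\PP\bigl[G(L_t^\bullet)\,\one_{X_t>0}\bigr]\,dt
=\int_0^\infty da\int_0^\infty dl\;\E[G(Y_{l,a})].
\end{equation}
\end{lemma}

\begin{proof}
Both sides are integrals of $G$ against measures carried by the functions of
compact support. It suffices to treat $G(\ell)=e^{-\int V\ell}$, where $V-1$
is continuous, nonnegative and compactly supported. Indeed, after
multiplication by the positive density $e^{-\int\ell}$, the two measures are
then finite and have the same Laplace functional.

Let $\phi_+$ and $\phi_-$ be the decreasing and the increasing positive
solutions of $\phi''=2V\phi$ on $\R$ with $\phi_\pm(0)=1$, and let
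$w=\phi_-'(0)-\phi_+'(0)$. Brownian motion killed at rate $V$ has the Green
function $2\phi_-(x)\phi_+(a)/w$ for $x\le a$ \cite[Chapter II]{BS}. So the
left-hand side of \eqref{rayformula} is $(2/w)\int_0^\infty\phi_+(a)\,da$.

For $y\ge0$, the process $Y=Y_{l,a}$ solves
$dY^y=2\sqrt{Y^y}\,dB_y+2\,\one_{y<a}\,dy$, with $B$ a Brownian motion. The
function $h=\phi_+'/\phi_+\le0$ satisfies $h'+h^2=2V$. Therefore
\[
N_y=\frac1{\phi_+(y\wedge a)}
\exp\Bigl(\frac12h(y)Y^y-\int_0^yV(x)Y^x\,dx\Bigr)
\]
satisfies $d\log N=h\sqrt Y\,dB-\frac12h^2Y\,dy$. Thus $N$ is a local
martingale, and it is bounded by $1/\phi_+(a)$. As $Y$ eventually vanishes,
the equality $\E[N_\infty]=N_0$ reads
\[
\E\bigl[e^{-\int_0^\infty V(y)Y^y\,dy}\bigr]=\phi_+(a)\,e^{l\phi_+'(0)/2}.
\]
The same computation, with $a=0$ and $V$ reflected, gives the factor
$e^{-l\phi_-'(0)/2}$ for the negative half-line. Hence
$\E[G(Y_{l,a})]=\phi_+(a)e^{-lw/2}$, whose integral in $l$ is $2\phi_+(a)/w$.
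\end{proof}

\begin{proof}[Proof of Proposition \ref{decomp}]
Since $t=\int_\R L_t^y\,dy$, Lemma~\ref{ray} gives
\[
\int_I e^{\rho t}Z_t^+(f)\,dt=\int_0^\infty da\int_0^\infty dl\;
\E\Bigl[W_\R^f(Y_{l,a})\,\one_I\Bigl(\int_\R Y_{l,a}^y\,dy\Bigr)\Bigr].
\]
Let $\mu_0(I)$ be the contribution of $a\le M$. For such $a$, we cut $\R$ at
$0$ and $a$. The Markov property and \eqref{trivial} give
$\E[W_\R^f(Y_{l,a})]\le k(l)\,e^{\rho^2M/4}\|k\|_\infty$, and the bound on
the mass of $\mu_0$ follows.

For $a=M+b$ with $b>0$, we cut $\R$ at $M$ and $M+b$. Since $f$ vanishes
beyond $M$, the Markov property shows that these values of $a$ contribute
\begin{equation}\label{middle}
\int\lambda(dx,dr)\;\E\int_0^\infty W_{[0,b]}(Y_x)\,g(r+U_b,Y_x^b)\,db,
\end{equation}
where
\[
U_b=\int_0^bY_x^y\,dy,\qquad
g(t,z)=\E\Bigl[W_{\R_+}(Y_{z,0})\,
\one_I\Bigl(t+\int_0^\infty Y_{z,0}^y\,dy\Bigr)\Bigr].
\]
Write $Y_x^b=|\Gamma_b|^2$, with $\Gamma$ a standard complex Brownian motion
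started at $\sqrt x$. Since $\Gamma$ is recurrent and avoids $0$, the clock
$U$ is an increasing $\mathcal C^1$ diffeomorphism of $\R_+$. L\'evy's
conformal invariance theorem \cite[Section V.2]{RY}, for the map
$\zeta\mapsto\zeta^2$, gives $\Gamma_b^2=\xi_{U_b}$ with $\xi$ as in
\eqref{FK}. Under the substitution $u=U_b$, we have
\[
Y_x^b=|\xi_u|,\qquad db=\frac{du}{|\xi_u|},\qquad
W_{[0,b]}(Y_x)=e^{\int_0^u(\rho-|\xi_s|)\,ds}.
\]
As $\nu(dz)/z=dz$, the expectation in \eqref{middle} equals
$\int_0^\infty du\int_0^\infty q_u(x,z)\,g(r+u,z)\,dz$. By the definition of
$\sigma$, this proves \eqref{formula}.
\end{proof}

\section{Two estimates}\label{sec4}

The first estimate concerns the ends of the polymer, and the second one its
middle part.

\begin{lemma}\label{ends}
There is $c>0$ such that $k(z)\le(1+z/c)\,e^{-z/2}$ for all $z\ge0$.
In particular, the measures $\lambda$, $\sigma$ and $\mu_0$ are finite.
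\end{lemma}

\begin{lemma}\label{bulk}
Let $C=4e^{2\rho}$. For all $x,z>0$,
\[
\int_0^2du\int_0^\infty q_u(x,y)\,dy\le C,\qquad
\sup_{u\ge2}q_u(x,z)\le C,\qquad
\lim_{u\to\infty}q_u(x,z)=e_0(x)e_0(z).
\]
In particular, $e_0^2\le C$.
\end{lemma}

In \cite{HHK97,Na}, the function $k$ is controlled through the Airy function,
which requires comparing $\rho$ with its first zero. We keep the Fatou
argument of \cite[Lemma 3.2]{Na}, but apply it to an elementary
supersolution.

\begin{proof}[Proof of Lemma \ref{ends}]
Rayleigh's principle, with the trial function $g(x)=e^{-x^2/8}$, gives
\[
\rho\le\frac{\int(2g'^2+xg^2)\,d\nu}{\int g^2\,d\nu}=\frac{1+2\sqrt\pi}{2}.
\]
Hence $c:=2\sqrt2-\frac12-\rho\ge2\sqrt2-1-\sqrt\pi>0$. The function
$\psi(x)=(x+c)e^{-x/2}$ satisfies
\[
2\psi''(x)+(\rho-x)\psi(x)
=\bigl[(x+c)(\rho+\tfrac12-x)-2\bigr]e^{-x/2}\le0,
\]
because two real numbers with sum $2\sqrt2$ have product at most $2$.

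The process $Y=Y_{z,0}$ has generator $2x\,d^2/dx^2$ for $y\geq0$. By It\^o's
formula, the drift of $W_{[0,y]}(Y)\,\psi(Y^y)$ is
\[
W_{[0,y]}(Y)\,Y^y\bigl[2\psi''(Y^y)+(\rho-Y^y)\psi(Y^y)\bigr]\le0 .
\]
So $W_{[0,y]}(Y)\,\psi(Y^y)$ is a positive supermartingale. It converges to
$W_{\R_+}(Y)\,\psi(0)$, and Fatou's lemma gives $k(z)\psi(0)\le\psi(z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bulk}]
Bounding $\rho-|\xi_s|$ by $\rho$ in \eqref{kernel}, we get
\begin{equation}\label{heat}
q_u(x,y)\le\frac{e^{\rho u}}{4u},\qquad
\int_0^\infty q_u(x,y)\,y\,dy\le e^{\rho u}.
\end{equation}
We use the first bound for $y\le\sqrt u$ and the second for $y>\sqrt u$. This
yields $\int_0^\infty q_u(x,y)\,dy\le\frac54e^{\rho u}u^{-1/2}$, and hence the
first claim.

By \eqref{heat} again, $\|q_1(x,\cdot)\|_{L^2(\nu)}^2\le e^{2\rho}/4$ for all
$x$. For $u\ge2$, symmetry and the Chapman--Kolmogorov equation give
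\[
q_u(x,z)=\bigl\langle q_1(x,\cdot)\bigm|S_{u-2}\,q_1(z,\cdot)\bigr\rangle .
\]
The operator $\mathcal K+\rho$ is self-adjoint and nonpositive, with null
space $\R e_0$. By the spectral theorem, the operators $S_u$ are contractions
and converge strongly to the orthogonal projection on $e_0$. Since
$\langle q_1(x,\cdot)|e_0\rangle=S_1e_0(x)=e_0(x)$, the other two claims
follow.
\end{proof}

\section{Proof of Proposition \ref{asym} (second part)}\label{sec5}

We split the integral over $u$ in \eqref{formula} at $u=2$. The part $u<2$
defines a measure $\mu_1$ on $\R_+$. It is finite by Lemmas \ref{ends} and
\ref{bulk}, since its mass is
\[
\int\lambda(dx,dr)\int_0^2du\int_0^\infty q_u(x,z)\,k(z)\,dz
\le C\,\|k\|_\infty\int d\lambda .
\]
In the part $u\ge2$, we substitute $t=r+u+v$. This gives the equality of
measures
\begin{equation}\label{split}
e^{\rho t}Z_t^+(f)\,dt=\mu_0(dt)+\mu_1(dt)+F(t)\,dt,
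\end{equation}
where
\[
F(t)=\iint_{\{r+v\le t-2\}} q_{t-r-v}(x,z)\,\lambda(dx,dr)\,\sigma(dz,dv).
\]
The measures $\lambda$ and $\sigma$ are finite, and the integrand is at most
$C$. By Lemma~\ref{bulk} and bounded convergence,
\[
\lim_{t\to\infty}F(t)=\int e_0(x)\,\lambda(dx,dr)\int e_0(z)\,\sigma(dz,dv)
=A_+^{1,M}(f)\,K,
\qquad K:=\int_0^\infty e_0(z)k(z)\,dz .
\]
Both factors lie in $(0,\infty)$, because $e_0$ is bounded and strictly
positive, and $\lambda$ and $\sigma$ are finite and nonzero. The constant $K$
depends neither on $f$ nor on $M$.

Fix $\varepsilon>0$. The finite measure $\mu_0+\mu_1$ gives to
$[T,T+\varepsilon]$ a mass which tends to zero as $T\to\infty$. Moreover,
$Z_t(f)=Z_t^+(f)+Z_t^+(\widetilde f)$ for $t>0$, by the symmetry of Wiener
measure. Applying \eqref{split} to $f$ and to $\widetilde f$, we obtain
\[
m_\varepsilon(T):=\frac1\varepsilon\int_T^{T+\varepsilon}e^{\rho t}Z_t(f)\,dt
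\;\mathop{\longrightarrow}\limits_{T\to\infty}\;KA^{1,M}(f).
\]
Finally, local times increase with time and $f\ge0$, so $Z_t(f)$ is
nonincreasing in $t$. Hence, for $T\ge\varepsilon$,
\[
e^{-\rho\varepsilon}\,m_\varepsilon(T)\le e^{\rho T}Z_T(f)
\le e^{\rho\varepsilon}\,m_\varepsilon(T-\varepsilon).
\]
Letting $T\to\infty$ and then $\varepsilon\to0$ proves
Proposition~\ref{asym}, and with it Theorems \ref{main} and~\ref{mart}. \qed

\end{document}
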